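\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\Gaff}{\widehat{\mathfrak{g}}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BV}{\mathbf{V}}
\newcommand{\BW}{\mathbf{W}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[A short proof of cyclicity]{A short proof of cyclicity for tensor products over quantum affine superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~Zhang's cyclicity theorem for tensor products of fundamental modules over the quantum affine superalgebra of $\mathfrak{gl}(M,N)$. Applied to a suitable vector, the coproduct of an RTT series has only two terms, and one of them vanishes at a special value of the spectral parameter. The proof needs neither Drinfeld generators nor a reduction to smaller rank.
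\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M,N$ are positive integers, $\kappa:=M+N$, and $q\in\BC^{\times}$ has infinite order. We write $U_q(\Gaff)$ for the quantum affine superalgebra of $\Glie:=\mathfrak{gl}(M,N)$. This note is about tensor products of its fundamental modules $W_{1,a}^{(r)}$, where $1\leq r<\kappa$ is a Dynkin node and $a\in\BC^{\times}$ is a spectral parameter.

\subsection{Backgrounds.}
For ordinary quantum affine algebras, a suitably ordered tensor product of fundamental modules is generated by the product of the highest $\ell$-weight vectors \cite{AK,Chari,Kashiwara,VV}. Zhang proved a super analogue for modules attached to a common node \cite[Theorem 5.2]{Z1}, and used it to construct asymptotic representations \cite{Z4}.

His proof has three parts. First, the Ding--Frenkel homomorphism and estimates for the coproduct of Drinfeld generators give a super version of a lemma of Chari. Second, cyclic tensor products over the $q$-Yangian of $\mathfrak{gl}(1,1)$ are classified. Third, a double induction combines these results by restricting to $\mathfrak{gl}(1,1)$ and to $\mathfrak{gl}(M-1,N)$. The later extensions in \cite[\S 6]{Z2} and \cite[\S 6]{Z3} still use Chari's lemma and restriction to $\mathfrak{gl}(1,1)$. Related simplicity results have been obtained with $R$-matrices \cite{KL} and, for super Yangians, with Gelfand--Tsetlin bases \cite{FLZ}.

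\subsection{Main results.}
We prove Zhang's theorem (Theorem \ref{thm: main}) for all nodes and under the same hypothesis, directly from the RTT presentation. The argument shows that the tensor product is already cyclic over the $q$-Yangian.

Here is the idea for $r\leq M$. The first tensor factor contains a chain of vectors $u_0,\dots,u_r$, going from highest to lowest weight by odd root vectors. Let $v$ be the product of the highest $\ell$-weight vectors of the other factors, and let $j=r-m$. For weight reasons,
\[
s_{\kappa j}(z)(u_m\otimes v)=-zaf_j(z)\,u_{m+1}\otimes v\pm(q^{-m}-zaq^m)\,u_m\otimes s_{\kappa j}(z)v,
\]
where $f_j(z)$ is the eigenvalue of $s_{jj}(z)$ on $v$. At $z=a^{-1}q^{-2m}$ the second term disappears, and the hypothesis of the theorem ensures that the first does not.

Two ideas come from earlier work. Lowering one tensor factor while the others stay at their highest vectors is the strategy of Chari \cite{Chari} and Zhang \cite{Z1}. Evaluating RTT series at special points is a standard device for Yangians: see Tarasov's theorem \cite{T} as proved in \cite[Proposition 2.6]{Molev}, and the cyclicity arguments of Nazarov--Tarasov with quantum minors \cite[\S 3]{NT}. Our contribution is the observation that along this chain a single matrix entry suffices at each step, which makes all three parts of the original proof unnecessary.

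Besides the basic definitions, the only outside fact used for Theorem \ref{thm: main} is the existence of the top quantum exterior power for the ordinary quantum group of $\mathfrak{gl}_n$.

In \S\ref{sec: pre} we construct the chain $(u_m)$. In \S\ref{sec: affine} we recall $U_q(\Gaff)$ and prove an elementary lemma on tensor products. The theorem is proved in \S\ref{sec: proof}. Appendix \ref{sec: app}, which is not used elsewhere, recovers by the same method the other main result of \cite{Z1}, on $\mathfrak{gl}(1,1)$.

\section{Preliminaries}\label{sec: pre}

We follow the conventions of \cite{Z1}. Let $I:=\{1,\dots,\kappa\}$. An index $i\leq M$ is even and has $d_i:=1$; an index $i>M$ is odd and has $d_i:=-1$. Write $|i|$ for the parity and put $q_i:=q^{d_i}$. The lattice $\BP:=\bigoplus_{i\in I}\BZ\epsilon_i$ carries the form $(\epsilon_i,\epsilon_j)=d_i\delta_{ij}$. The \emph{coordinates} of an element of $\BP$ are its coefficients in the basis $(\epsilon_i)$. Let $\BQ_{\geq0}$ be the monoid generated by the simple roots $\alpha_i:=\epsilon_i-\epsilon_{i+1}$.

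Let $\BV$ be the superspace with basis $(v_i)_{i\in I}$, $|v_i|=|i|$, and matrix units $E_{ij}$. Modules are $\BZ_2$-graded, and tensor products obey the sign rule. The Perk--Schultz matrix is
\begin{align*}
R(z,w):={}&\sum_i(zq_i-wq_i^{-1})E_{ii}\otimes E_{ii}+(z-w)\sum_{i\neq j}E_{ii}\otimes E_{jj}\\
&+z\sum_{i<j}(q_i-q_i^{-1})E_{ji}\otimes E_{ij}+w\sum_{i<j}(q_j-q_j^{-1})E_{ij}\otimes E_{ji}.
\end{align*}
The matrix $R:=R(1,0)$ is triangular and invertible.

\subsection{The quantum superalgebra $U_q(\Glie)$.}
Its generators are $s_{ij},t_{ji}$ for $i\leq j$, of parity $|i|+|j|$; we set $s_{ji}=t_{ij}=0$ for $i<j$. With $S=\sum s_{ij}\otimes E_{ij}$ and $T=\sum t_{ij}\otimes E_{ij}$, its relations are $s_{ii}t_{ii}=t_{ii}s_{ii}=1$ and
\begin{equation}\label{eq: RTT}
R_{23}A_{12}B_{13}=B_{13}A_{12}R_{23}\quad\text{for }(A,B)=(S,S),\ (T,T),\ (T,S).
\end{equation}
It is a Hopf superalgebra, with
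\begin{equation}\label{eq: coproduct}
\Delta(s_{ij})=\sum_{l\in I}(-1)^{(|i|+|l|)(|l|+|j|)}s_{il}\otimes s_{lj}
\end{equation}
and the same formula for $t_{ij}$. A vector $x$ in a module has \emph{weight} $\mu\in\BP$ if $s_{ii}x=q^{(\mu,\epsilon_i)}x$ for all $i$. The generators $s_{ij}$ and $t_{ij}$ shift weights by $\epsilon_i-\epsilon_j$.

We need two consequences of the case $(T,S)$ of \eqref{eq: RTT}. Let $B^+$ and $B^-$ be the subalgebras generated by the $s_{ij}$ and by the $t_{ji}$ respectively. As $R$ is invertible, the products $t_{ji}s_{kl}$ and the products $s_{kl}t_{ji}$ span the same space. Therefore
\begin{equation}\label{eq: triangular}
U_q(\Glie)=B^+B^-=B^-B^+.
\end{equation}
Next, for $i\leq M<j$, the coefficient of $E_{ji}\otimes E_{ij}$ gives
\begin{equation}\label{eq: odd}
s_{ij}t_{ji}+t_{ji}s_{ij}=(q-q^{-1})(t_{ii}s_{jj}-s_{ii}t_{jj}).
\end{equation}

The vector representation on $\BV$ is given by $s_{ii}\mapsto 1+(q_i-1)E_{ii}$ and, for $i<j$, by $s_{ij}\mapsto(q_i-q_i^{-1})E_{ij}$ and $t_{ji}\mapsto(q_i^{-1}-q_i)E_{ji}$. The weights of $\BV$ are the $\epsilon_i$, and those of its dual $\BV^*$ are the $-\epsilon_i$.

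\subsection{Fundamental representations.}
Fix $1\leq r<\kappa$ and put
\[
\begin{array}{lll}
r^{\vee}:=r, & \varpi_r:=\epsilon_1+\dots+\epsilon_r & \text{if } r\leq M,\\[2pt]
r^{\vee}:=\kappa-r, & \varpi_r:=-\epsilon_{r+1}-\dots-\epsilon_{\kappa} & \text{if } r>M.
\end{array}
\]
Let $L(\varpi_r)$ be the simple $U_q(\Glie)$-module generated by an even vector $u_0$ of weight $\varpi_r$ that is killed by all $s_{ij}$ with $i<j$. By \eqref{eq: triangular}, its weights lie in $\varpi_r-\BQ_{\geq0}$. The following fact is well known (compare \cite{BKK}).

\begin{lem}\label{lem: sign}
All coordinates of all weights of $L(\varpi_r)$ are non-negative if $r\leq M$, and non-positive if $r>M$.
\end{lem}

\begin{proof}
Put $\BW:=\BV$ and $J:=\{1,\dots,r\}$ if $r\leq M$. Put $\BW:=\BV^*$ and $J:=\{r+1,\dots,\kappa\}$ if $r>M$. The weights of $\BW^{\otimes r^{\vee}}$ have the stated property. It suffices to find in this module a highest weight vector of weight $\varpi_r$, since $L(\varpi_r)$ is then a subquotient, up to parity.

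The set $J$ is an interval of indices of equal parity. So the generators with both indices in $J$ obey the relations and coproduct formulas of the ordinary quantum group $U_{q_r}(\mathfrak{gl}_{r^{\vee}})$. The weight vectors of $\BW$ indexed by $J$ span its vector representation or the dual of it. The $r^{\vee}$-th tensor power of either contains a one-dimensional submodule, the top quantum exterior power \cite{FRT,Jimbo}. This line has weight $\varpi_r$ and is killed by the $s_{ij}$ with $i<j$ in $J$. For every other pair $i<j$, the weight $\varpi_r+\epsilon_i-\epsilon_j$ has a coordinate of the wrong sign, so $s_{ij}$ kills the line too.
\end{proof}

Define $u_1,\dots,u_{r^{\vee}}\in L(\varpi_r)$ recursively as follows, where $\mu_m$ is the weight of $u_m$:
\[
\begin{array}{lll}
u_{m+1}:=t_{\kappa,r-m}\,u_m, & \mu_m=\epsilon_1+\dots+\epsilon_{r-m}+m\epsilon_{\kappa} & \text{if } r\leq M,\\[2pt]
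u_{m+1}:=t_{r+m+1,1}\,u_m, & \mu_m=-m\epsilon_1-\epsilon_{r+m+1}-\dots-\epsilon_{\kappa} & \text{if } r>M.
\end{array}
\]

\begin{lem}\label{lem: chain}
We have $L(\varpi_r)=B^+u_{r^{\vee}}$.
\end{lem}

\begin{proof}
For $0\leq m<r^{\vee}$ write $\beta_m:=\mu_m-\mu_{m+1}=\epsilon_i-\epsilon_j$, so that $i\leq M<j$ and $u_{m+1}=t_{ji}u_m$. The root $\beta_m$ involves a simple root absent from $\beta_0,\dots,\beta_{m-1}$, namely $\alpha_{r-m}$ if $r\leq M$ and $\alpha_{r+m}$ if $r>M$. Hence $\mu_m+\beta_m\notin\varpi_r-\BQ_{\geq0}$, and $s_{ij}u_m=0$. Since $(\mu_m,\beta_m)=\pm(m+1)$, Equation \eqref{eq: odd} gives
\[
s_{ij}u_{m+1}=\mp(q-q^{-1})(q^{m+1}-q^{-m-1})\,u_m.
\]
The scalar is non-zero, so $u_{r^{\vee}}\neq0$ by induction.

The weight of $u_{r^{\vee}}$ is $r\epsilon_{\kappa}$ or $-r^{\vee}\epsilon_1$. By Lemma \ref{lem: sign}, this vector is killed by all $t_{ji}$ with $i<j$. Simplicity and \eqref{eq: triangular} now give $L(\varpi_r)=B^+B^-u_{r^{\vee}}=B^+u_{r^{\vee}}$.
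\end{proof}

\section{Quantum affine superalgebras and their representations}\label{sec: affine}

\subsection{The quantum affine superalgebra $U_q(\Gaff)$.}
It is generated by the coefficients, of parity $|i|+|j|$, of the series
\[
s_{ij}(z)=\sum_{n\geq0}s_{ij}^{(n)}z^n,\qquad t_{ij}(z)=\sum_{n\geq0}t_{ij}^{(n)}z^{-n}\qquad(i,j\in I).
\]
The relations are \eqref{eq: RTT} with $R(z,w),A(z),B(w)$ in place of $R,A,B$, together with $s_{ji}^{(0)}=t_{ij}^{(0)}=0$ for $i<j$ and $s_{ii}^{(0)}t_{ii}^{(0)}=t_{ii}^{(0)}s_{ii}^{(0)}=1$. The coproduct is \eqref{eq: coproduct}, read for the series. The \emph{$q$-Yangian} $Y$ is the subalgebra generated by the $s_{ij}^{(n)}$ and the $(s_{ii}^{(0)})^{-1}$; it satisfies $\Delta(Y)\subseteq Y\otimes Y$. For $a\in\BC^{\times}$, the evaluation morphism $\ev_a:U_q(\Gaff)\to U_q(\Glie)$ is
\begin{equation}\label{eq: ev}
s_{ij}(z)\mapsto s_{ij}-za\,t_{ij},\qquad t_{ij}(z)\mapsto t_{ij}-(za)^{-1}s_{ij}.
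\end{equation}

\subsection{Highest $\ell$-weight modules.}
A \emph{highest $\ell$-weight vector} is a non-zero homogeneous common eigenvector of the $s_{ii}(z),t_{ii}(z)$ that is killed by the $s_{ij}(z),t_{ij}(z)$ with $i<j$. For $Y$-modules one omits the $t_{ij}(z)$. A module generated by such a vector is \emph{of highest $\ell$-weight}. By \eqref{eq: coproduct}, a tensor product of highest $\ell$-weight vectors is again one, and the eigenvalues multiply.

The next lemma is a standard property of Hopf algebras. We give a proof that avoids the antipode.

\begin{lem}\label{lem: tensor}
Let $V,W$ be $Y$-modules, with $V=Yv$ for a homogeneous vector $v$. Then $W\otimes v$ generates $W\otimes V$, and $v\otimes W$ generates $V\otimes W$.
\end{lem}

\begin{proof}
Let $K$ be the submodule generated by $W\otimes v$, and put
\[
V':=\{x\in V\mid W\otimes x\subseteq K\}.
\]
This graded subspace contains $v$ and is stable under the group-like elements $(s_{ii}^{(0)})^{\pm1}$. We must show that it is stable under each non-zero generator $y=s_{ij}^{(n)}$.

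We use induction on the \emph{height} $n\kappa+j-i$ of $y$. Heights are non-negative, vanish only for the $s_{ii}^{(0)}$, and add up in each term of the coproduct. Thus
\[
\Delta(y)=s_{ii}^{(0)}\otimes y+\sum\pm\, y'\otimes y'',
\]
where the $y''$ are generators of smaller height than $y$. Apply this to $u\otimes x$, with $u\in W$ and $x\in V'$ homogeneous. The left-hand side lies in $K$, and by induction so does each $y'u\otimes y''x$. Hence $s_{ii}^{(0)}u\otimes yx\in K$. As $s_{ii}^{(0)}$ is invertible, $yx\in V'$.

For $V\otimes W$, argue in the same way with the term $y\otimes s_{jj}^{(0)}$ of $\Delta(y)$.
\end{proof}

\section{Tensor products of Kirillov--Reshetikhin modules}\label{sec: proof}

\begin{defi}
For $1\leq r<\kappa$ and $a\in\BC^{\times}$, the \emph{fundamental module} $W_{1,a}^{(r)}$ is the pullback of $L(\varpi_r)$ along $\ev_a$.
\end{defi}

This is the Kirillov--Reshetikhin module of \cite[Definition 5.1]{Z1}; the parity twist made there amounts to our choice of $u_0$ as an even vector. By \eqref{eq: ev}, $u_0$ is a highest $\ell$-weight vector, and
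\begin{equation}\label{eq: diagonal}
s_{ii}(z)x=\bigl(q^{(\mu,\epsilon_i)}-za\,q^{-(\mu,\epsilon_i)}\bigr)x\qquad\text{for $x\in W_{1,a}^{(r)}$ of weight $\mu$.}
\end{equation}

\begin{theorem}\label{thm: main}
Let $1\leq r<\kappa$, and let $a_1,\dots,a_k\in\BC^{\times}$ satisfy
\[
a_i/a_j\neq q_r^{-2p}\qquad\text{whenever } 1\leq i<j\leq k \text{ and } 1\leq p\leq r^{\vee}.
\]
Then $u_0^{\otimes k}$ generates $W_{1,a_1}^{(r)}\otimes\dots\otimes W_{1,a_k}^{(r)}$ over $Y$. In particular, this tensor product is a $U_q(\Gaff)$-module of highest $\ell$-weight.
\end{theorem}

\begin{proof}
We use induction on $k$, starting from the trivial module at $k=0$. Let $K:=Yu_0^{\otimes k}$. The series $s_{ij}(z)$ act on the tensor product as polynomials in $z$, so $K$ is stable under their values at any complex number. Put $v:=u_0^{\otimes(k-1)}$.

\smallskip
\noindent\emph{Case $r\leq M$.} Write the tensor product as $W\otimes V$, where $W=W_{1,a}^{(r)}$ is the first factor and $a=a_1$. By induction, $V=Yv$. Let $f_j(z)$ be the eigenvalue of $s_{jj}(z)$ on $v$, and put
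\[
X:=\{u\in W\mid u\otimes v\in K\}.
\]
By Lemma \ref{lem: tensor} it is enough to prove that $X=W$. For $i\leq j$ we have
\[
s_{ij}^{(0)}(u\otimes v)=f_j(0)\,s_{ij}u\otimes v,\qquad f_j(0)\neq0,
\]
so $X$ is stable under $B^+$. By Lemma \ref{lem: chain} it is therefore enough to prove that $u_r\in X$.

We know that $u_0\in X$. Suppose $u_m\in X$ with $m<r$, and put $j:=r-m$. In the sum
\[
s_{\kappa j}(z)(u_m\otimes v)=\sum_{l\in I}\pm\, s_{\kappa l}(z)u_m\otimes s_{lj}(z)v,
\]
the terms with $l<j$ vanish because $v$ is a highest $\ell$-weight vector. The terms with $j<l<\kappa$ vanish by Lemma \ref{lem: sign}, because the $l$-th coordinate of $\mu_m+\epsilon_{\kappa}-\epsilon_l$ is $-1$. Since $(\mu_m,\epsilon_{\kappa})=-m$, Equations \eqref{eq: ev} and \eqref{eq: diagonal} leave
\begin{equation}\label{eq: key}
s_{\kappa j}(z)(u_m\otimes v)=-zaf_j(z)\,u_{m+1}\otimes v\pm(q^{-m}-zaq^m)\,u_m\otimes s_{\kappa j}(z)v.
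\end{equation}
Set $z=a^{-1}q^{-2m}$. The left-hand side lies in $K$ and the last term is zero. As $(\varpi_r,\epsilon_j)=1$, Equation \eqref{eq: diagonal} and the hypothesis with $p=m+1$ give
\[
f_j(a^{-1}q^{-2m})=\prod_{l=2}^k q\Bigl(1-\frac{a_l}{a_1}\,q^{-2(m+1)}\Bigr)\neq0.
\]
Hence $u_{m+1}\in X$, and finally $u_r\in X$.

\smallskip
\noindent\emph{Case $r>M$.} Write the tensor product as $V\otimes W$, where now $W=W_{1,a}^{(r)}$ is the last factor and $a=a_k$. Define $f_j(z)$ as before and put $X:=\{u\in W\mid v\otimes u\in K\}$. Since $s_{ij}^{(0)}(v\otimes u)=f_i(0)\,v\otimes s_{ij}u$ for $i\leq j$, the same two lemmas reduce us to proving that $u_{r^{\vee}}\in X$.

Suppose $u_m\in X$ with $m<r^{\vee}$, and put $j:=r+m+1$. Then $s_{jl}(z)v=0$ for $l>j$. Also $s_{l1}(z)u_m=0$ for $1<l<j$, by Lemma \ref{lem: sign}. Since $(\mu_m,\epsilon_1)=-m$,
\[
s_{j1}(z)(v\otimes u_m)=-zaf_j(z)\,v\otimes u_{m+1}+(q^{-m}-zaq^m)\,s_{j1}(z)v\otimes u_m.
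\]
Set $z=a^{-1}q^{-2m}$ again. We still have $(\varpi_r,\epsilon_j)=1$, and now $q_r=q^{-1}$, so
\[
f_j(a^{-1}q^{-2m})=\prod_{l=1}^{k-1}q\Bigl(1-\frac{a_l}{a_k}\,q_r^{2(m+1)}\Bigr)\neq0.
\]
Hence $u_{m+1}\in X$, and finally $u_{r^{\vee}}\in X$.
\end{proof}

\begin{rem}
The proof also handles varying nodes, a situation first treated in \cite{Z2}. For $r_1,\dots,r_k\leq M$, the module $\bigotimes_{l=1}^kW_{1,a_l}^{(r_l)}$ is of highest $\ell$-weight if
\[
a_i/a_l\neq q^{-2p}\qquad\text{whenever } i<l \text{ and } \max(0,r_i-r_l)<p\leq r_i.
\]
Indeed, \eqref{eq: key} still holds, with $j=r_1-m$. The iterated coproducts of $s_{jj}(z)$ and $s_{\kappa j}(z)$, applied to $v$, involve only the $s_{bc}(z)$ with $b\geq c\geq j$. If $r_l<j$, these act on the highest vector of the $l$-th factor by $\delta_{bc}(1-za_l)$, by Lemma \ref{lem: sign} and \eqref{eq: diagonal}. So we may divide \eqref{eq: key} by $\prod_{l:\,r_l<j}(1-za_l)$ before evaluating at $z=a_1^{-1}q^{-2m}$. Only the factors with $r_l\geq r_1-m$ then impose a condition.
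\end{rem}

\appendix
\section{Representations of the $q$-Yangian of $\mathfrak{gl}(1,1)$}\label{sec: app}

Let $M=N=1$. For a rational function $f$ with $f(0)=1$, let $V(f)$ be the simple $Y$-module with an even highest $\ell$-weight vector on which $s_{11}(z)$ and $s_{22}(z)$ act by $f(z)$ and $1$. Let $Z(f)$ and $P(f)$ be the sets of zeros and poles of $f$ in $\BC\cup\{\infty\}$. The following is \cite[Theorem 4.2]{Z1}.

\begin{theorem}
Let $V=V(f_1)\otimes\dots\otimes V(f_n)$, and let $v$ be the product of the highest $\ell$-weight vectors.
\begin{itemize}
\item[(a)] $V=Yv$ if and only if $P(f_i)\cap Z(f_j)=\emptyset$ for all $i<j$.
\item[(b)] $Yv$ is the only simple submodule of $V$ if and only if $Z(f_i)\cap P(f_j)=\emptyset$ for all $i<j$.
\item[(c)] $V$ is simple if and only if $P(f_i)\cap Z(f_j)=\emptyset$ for all $i\neq j$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (c) follows from (a) and (b). Suppose first that $f_i=\frac{1-za_i}{1-zb_i}$ with $a_i\neq b_i$ in $\BC$. The zero of $f_i$ is $1/a_i$ and its pole is $1/b_i$, where $1/0=\infty$. We multiply the action of $S(z)$ on $V(f_i)$ by $1-zb_i$, which does not change the submodules of $V$. Then $V(f_i)$ is the space $\BV$ with the action
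\[
\bigl(s_{bc}(z)\bigr)=\begin{pmatrix}
(1-za_i)E_{11}+(q^{-1}-za_iq)E_{22} & c_iE_{12}\\
zc_iE_{21} & (1-zb_i)E_{11}+(q^{-1}-zb_iq)E_{22}
\end{pmatrix},
\]
where $c_i^2=(q-q^{-1})(b_i-a_i)$. These are the explicit matrices of \cite[\S 4.2]{Z1} in a rescaled basis.

(a) Let $y_l\in V$ be the pure tensor with $v_2$ in position $l$ and $v_1$ elsewhere. By \eqref{eq: coproduct},
\[
x^ns_{21}(x^{-1})v=\sum_{l=1}^nc_lg_l(x)\,y_l,\qquad g_l(x):=\prod_{i<l}(x-b_i)\prod_{j>l}(x-a_j).
\]
If $b_i\neq a_j$ for all $i<j$, then setting $x=b_1$ gives $y_1\in Yv$. Thus $V(f_1)\otimes v_1^{\otimes(n-1)}\subseteq Yv$, and $V=Yv$ by Lemma \ref{lem: tensor} and induction on $n$.

Conversely, let $b_i=a_j$ with $i<j$. The $n$ polynomials $g_l$ have degree $n-1$ and a common root, so they are linearly dependent. Hence the $s_{21}^{(m)}v$ do not span the weight space $\bigoplus_l\BC y_l$. The defining relations give, for $b=1,2$,
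\begin{align*}
(z-w)s_{bb}(z)s_{21}(w)&=(zq-wq^{-1})s_{21}(w)s_{bb}(z)-w(q-q^{-1})s_{21}(z)s_{bb}(w),\\
(z-w)[s_{12}(z),s_{21}(w)]&=w(q-q^{-1})\bigl(s_{22}(w)s_{11}(z)-s_{22}(z)s_{11}(w)\bigr),
\end{align*}
where the bracket is the anticommutator. By induction on $p$, they show that the span of the vectors $s_{21}^{(m_1)}\cdots s_{21}^{(m_p)}v$ with $p\geq0$ is stable under $Y$. Only the vectors with $p=1$ have the weight of the $y_l$, so $Yv\neq V$.

(b) Let $V'$ be the tensor product in the reverse order, with highest vector $v'$. Put $\langle v_b,v_c\rangle:=\delta_{bc}$ and pair $V$ with $V'$ by
\[
\langle x_1\otimes\dots\otimes x_n,\ x_n'\otimes\dots\otimes x_1'\rangle:=(-1)^{\sum_{i<j}|x_i||x_j|}\prod_i\langle x_i,x_i'\rangle.
\]
The identity $\langle s_{bc}(z)x,x'\rangle=z^{b-c}\langle x,s_{cb}(z)x'\rangle$ is visible on the matrices for $n=1$, and \eqref{eq: coproduct} extends it to all $n$. So $K\mapsto K^{\perp}$ is a bijection between the submodules of $V$ and those of $V'$. Submodules are sums of weight spaces, so $v\in K$ if and only if $v'\notin K^{\perp}$. Thus every non-zero submodule of $V$ contains $v$ if and only if $V'=Yv'$. Now (b) follows from (a) for $V'$.

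Finally, any $f$ can be written as $\prod_l\frac{1-za_l}{1-zb_l}$ with $a_l\neq b_{l'}$ for all $l,l'$. By the case of (c) just proved, $\bigotimes_lV\bigl(\frac{1-za_l}{1-zb_l}\bigr)$ is simple, hence isomorphic to $V(f)$. Substituting these factorizations for the $V(f_i)$ gives the general case.
\end{proof}

\end{document}
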